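\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\nev}{n_{\rm even}}
\newcommand{\nod}{n_{\rm odd}}
\newcommand{\ap}{\alpha'}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\begin{center}
{\Large\bf Crossing between the hierarchies of\\[2mm] supercritical string theory}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Flat string theories with a chiral GSO projection fall into hierarchies labeled by
$\nu=\nev-\nod-10$, a multiple of eight. Semiclassical tachyon condensation conserves
$\nu$, and so leads to the ten-dimensional type II string only from $\nu=0$. We show that
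every hierarchy contains backgrounds that decay to a single copy of type II string theory
on $\RR^{1,9}$, in one step if $\nu\geq0$ and in two steps if $\nu<0$. The main
construction is a lightlike tachyon solution, exact in $\ap$, that removes eight
dimensions and preserves the chiral GSO projection. It joins compactifications of the
tachyon-free type II strings into a ladder $\cdots\to26\to18\to10\to2$. We also prove
that $\nu=0$ remains necessary, at any worldsheet coupling, when the tachyon is a
confining function of flat internal coordinates.
\end{abstract}

\section{Introduction}

Tachyon condensation can lower the dimension of spacetime, and in some cases it takes a
supercritical string to a supersymmetric vacuum in ten dimensions \cite{HSdim}. It is
natural to ask which supercritical theories can decay in this way.

For type II final states the question was studied by Hellerman and Swanson \cite{HS}.
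Consider a flat background in which the chiral GSO generator $g=(-1)^{F_{L_W}}$ fixes
$\nev$ coordinates $X$ and reflects $\nod$ coordinates $Y$. We call this the theory
$(\nev,\nod)$. It has dimension $D=\nev+\nod$, and level matching requires
\begin{equation}
\nu\equiv\nev-\nod-10\ \in\ 8\ZZ\ .
\end{equation}
The theories with a given $\nu$ form a \emph{hierarchy}. Even multiples of eight give the
standard series of \cite{HS}, and odd multiples give the Seiberg series. The tachyon is a
worldsheet superpotential and must be odd under $g$, so a mass term always pairs one $X$
with one $Y$. The classification theorem of \cite{HS} follows from this: if the
worldsheet flow is semiclassical and ends on one copy of flat ten-dimensional type II
string theory, then $\nu=0$. Later applications of dimension quenching to type II strings
\cite{BMRU,GMU,AMUW,AAAU} build on the same pairwise mechanism. It does not reach the
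tachyon-free type II strings in $D=18,26,\dots$, which \cite{HS} relates to the critical
theory only indirectly, through orbifolds or small-radius limits that lead to type 0
strings.

Anomalies protect only the residue of $\nu$ modulo eight \cite{KPT}; for curved targets
see \cite{DET}. Fidkowski and Kitaev showed that interactions can gap eight Majorana
fermions without breaking chiral fermion parity \cite{FK}, the prototype of symmetric
mass generation \cite{RT,Tong}. A string solution needs more. The eight bosons must be
gapped along with the fermions, worldsheet supersymmetry must survive, the vacuum must be
unique, and the perturbation must be an on-shell vertex operator.

In this paper we meet all four conditions. We place two even directions on $T^2/\ZZ_3$,
whose Landau--Ginzburg description was applied to tachyon condensation by Vafa
\cite{Vafa}, and let the three twisted tachyons grow linearly along six further even
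directions. All eight dimensions disappear, and $\nu$ drops by eight. A second
transition, based on the Gepner description of the torus, raises $\nu$ by eight. Together
they show that level matching is the only constraint on the hierarchies from which the
type II vacuum can be reached. We complement this with an index theorem that establishes
the rule $\nu=0$ without any semiclassical approximation, for tachyons that are confining
functions of the coordinates. To our knowledge the eight-dimensional quench and the
resulting classification are new.

All statements concern classical string theory. Section \ref{lift} sets out the tools we
borrow, and sections \ref{eight} and \ref{raise} construct the transitions. Section
\ref{classify} states and proves the classification, and section \ref{atlas} lists the
new connections.

\section{Lightlike tachyons and worldsheet flows}\label{lift}

We use three standard results about two-dimensional field theory, and derive the rest.
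\begin{itemize}
\item[(A)] The $(2,2)$ Landau--Ginzburg model with $W=u^3$ flows to the $c=1$ minimal
model, and $u$ flows to its chiral primary of weight $(\frac16,\frac16)$
\cite{Martinec,VW,WittenLG}.
\item[(B)] In a $(2,2)$ Landau--Ginzburg model the superpotential is not renormalized,
and the infrared limit does not depend on the K\"ahler potential
\cite{Martinec,VW,WittenLG}.
\item[(C)] In a $(1,1)$ sigma model with a confining superpotential $W$, the Witten index
is independent of the couplings. Up to an overall sign it equals $\ind(\nabla W)$, the
Poincar\'e--Hopf count of critical points \cite{WittenIndex}.
\end{itemize}
Here \emph{confining} means that $|\nabla W|$ grows at infinity in field space, fast
enough that the spectrum on a circle stays discrete as the couplings are scaled. The
usual examples are polynomials whose top-degree part is critical only at the origin, and
arbitrary functions on a compact target.

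\paragraph{Dressing a flow}\ \\
A renormalization group flow can be turned into a string solution by identifying the
scale with a null coordinate \cite{Tseytlin,HSdim,ALS}. We give the argument in the form
we need.

Take the metric $-2\,dX^+dX^-$, a linear dilaton with gradient $V_\mu$ and $V_-<0$, and a
unitary $(1,1)$ SCFT $\mathcal C$ for the transverse directions. Define
\begin{equation}
\rho=bX^+\ ,\qquad b=-\frac1{\ap V_-}\ ,
\end{equation}
so that $e^{y\rho}$ has weight $(\frac y2,\frac y2)$. Let $\mathcal O_a$ be $g$-odd
superprimaries of $\mathcal C$ with weights $(h_a,h_a)$. Then
\begin{equation}\label{dress}
\TT=\sum_a\mu_a\,e^{y_a\rho}\,\mathcal O_a\ ,\qquad y_a=1-2h_a\ ,
\end{equation}
is an on-shell tachyon allowed by the GSO projection. It enters the action as
$\int d^2\sigma\,d^2\theta\,\TT$.

\emph{If every $y_a>\frac12$, the profile \eqref{dress} needs no correction at any order
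in the $\mu_a$.} To see this, note that $X^+$ has no contraction with itself. It
therefore acts as a background that makes the couplings of $\mathcal C$ depend on
position. A divergence at order $\mu_{a_1}\cdots\mu_{a_n}$ would require a counterterm
$\int d^2\sigma\,d^2\theta\,\mathcal O'$, where $\mathcal O'$ has dimension
\begin{equation}
\Delta'\leq 1-(y_{a_1}+\dots+y_{a_n})\ .
\end{equation}
For $n\geq2$ the right-hand side is negative, and no such operator exists. Derivatives of
$\rho$ and powers of the curvature only raise $\Delta'$, and polynomials in noncompact
coordinates have dimension zero up to logarithms. The beta functions are thus exactly
linear, and the dressing cancels them.

\paragraph{Central charge transfer}\ \\
Suppose that, with constant couplings, $\mathcal C$ flows to a theory
$\mathcal C_{\rm IR}$ with supersymmetry and $g$ unbroken. Write
$\Delta c=c_{\rm UV}-c_{\rm IR}$. A Weyl transformation of the worldsheet metric $\gamma$
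makes the couplings constant:
\begin{equation}
Z[\gamma,\mu_ae^{y_a\rho}]=e^{-c_{\rm UV}S}\,Z[e^{2\rho}\gamma,\mu_a]\ ,\qquad
S=\frac1{24\pi}\int\!\sqrt\gamma\,\big((\partial\rho)^2+R\rho\big)\ .
\end{equation}
As $X^+\to\infty$ the rescaled worldsheet becomes large, and the right-hand side tends to
$e^{-\Delta c\,S}Z_{\rm IR}[\gamma]$. Supersymmetry forbids a vacuum energy, and $g$
forbids a constant superpotential. The late-time background is therefore
$\mathcal C_{\rm IR}$ times a flat linear dilaton theory, with $V_-$ and $G_{+-}$
unchanged and
\begin{equation}
\hat V_+=V_++\frac{\Delta c}6\,b\ ,\qquad \hat G_{++}=\frac{\ap\Delta c}6\,b^2\ .
\end{equation}
Using $\hat G^{--}=-\hat G_{++}$ and $\ap bV_-=-1$, we find
\begin{equation}\label{transfer}
6\ap\hat V^2=6\ap V^2+2\Delta c-\Delta c=6\ap V^2+\Delta c\ .
\end{equation}
The total central charge stays equal to $15$. If $\mathcal C_{\rm IR}$ consists of eight
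free even multiplets, $\hat V$ is null and the final state is the half-BPS type II vacuum
of \cite{HSdim}.

\section{Quenching eight dimensions}\label{eight}

\subsection{Two descriptions of \texorpdfstring{$T^2/\ZZ_3$}{T2/Z3}}\label{mirror}

The sigma model on $T^2/\ZZ_3$ is equivalent to the Landau--Ginzburg fixed point with
superpotential
\begin{equation}\label{cubic}
f(u)=\tfrac13\,(u_1^3+u_2^3+u_3^3)-a\,u_1u_2u_3\ ,\qquad a^3\neq1\ .
\end{equation}
The parameter $a$ is the K\"ahler modulus, with large volume at $a^3\to1$
\cite{LLW,Vafa}. The chiral GSO generator acts as $u_i\to-u_i$ \cite{Vafa}. So one
description has two even coordinates and the other has six odd ones, and their
contributions to $\nu$ differ by eight. Since everything below depends on this, we verify
the equivalence at $a=0$, including the supercurrents and the action of $g$.

By (A), the fixed point at $a=0$ is three copies of the $c=1$ minimal model. Its NS/NS
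sector is the lattice theory with vertex operators
$V_{m;\tilde m}=e^{i(m\cdot\varphi_L+\tilde m\cdot\varphi_R)/\sqrt3}$, of weight
$(m^2/6,\tilde m^2/6)$, on
\begin{equation}
L=\{(m;\tilde m)\in\ZZ^3\times\ZZ^3\ :\ m-\tilde m\in3\ZZ^3\}\ .
\end{equation}
Let $e_i$ be the unit vectors, $\one=(1,1,1)$ and $\omega=e^{2\pi i/3}$. Then
\begin{equation}
u_i=V_{e_i;e_i}\ ,\qquad G_L\propto\sum_iV_{3e_i;0}+{\rm h.c.}\ ,\qquad
g=(-1)^{m_1+m_2+m_3}\ ,
\end{equation}
with a similar expression for $G_R$. This $g$ reverses $u_i$ and $G_L$ and fixes $G_R$,
as it should.

Now orbifold by $\sigma:u_i\to\omega u_i$, which acts as $\omega^{m_1+m_2+m_3}$. The
$t$-th twisted sector is shifted by $t(\one;0)$, so the orbifold lattice is
\begin{equation}
L'=\Big\{(m;\tilde m)\ :\ \textstyle\sum_im_i\in3\ZZ\ ,\quad
m-\tilde m\in t\one+3\ZZ^3\ \text{for some }t\in\ZZ_3\Big\}\ .
\end{equation}
The quantum symmetry $\hat\sigma$ acts as $\omega^t$. The vectors $(\one;0)$ and
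$(0;\one)$ lie in $L'$ and have unit length. They split off as free complex fermions
$\psi_L$ and $\psi_R$. On their orthogonal complement, $p_L=m/\sqrt3$ and
$p_R=\tilde m/\sqrt3$ are weights of $SU(3)$, and $p_L-p_R$ lies in the lattice spanned
by the roots $\alpha_i=(3e_i-\one)/\sqrt3$. This is the $SU(3)_1$ WZW model, which is a
bosonic two-torus. On $L'$ the symmetry $g$ sends $\psi_L\to-\psi_L$ and acts on nothing
else.

Since $3e_i=\one+\sqrt3\,\alpha_i$, the supercurrent factorizes:
\begin{equation}
G_L\propto\psi_LJ_L+{\rm h.c.}\ ,\qquad J_L=E_{\alpha_1}+E_{\alpha_2}+E_{\alpha_3}\ ,
\end{equation}
and likewise for $G_R$. The three roots sum to zero, so $J_L$ points along the cyclic
shift matrix $P$, up to phases in its entries. These phases can be removed by a diagonal
conjugation and a rephasing of $\psi_L$, both of which commute with $\hat\sigma$. In the
same way $J_R$ can be aligned with $P^\dagger$. On the WZW model, $\hat\sigma$ is the
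phase $\exp(-2\pi i\,\varrho\cdot(p_L-p_R)/3)$, where $\varrho$ is the Weyl vector. This
is conjugation by the clock matrix.

The matrices $P$ and $P^\dagger$ span a second Cartan subalgebra, which the clock matrix
rotates through $2\pi/3$. Use this subalgebra to define the complex coordinate $z$ on the
torus. Then $J_L\propto\partial\bar z$ and $J_R\propto\bar\partial z$, the supercurrents
take their free-field form, and $\hat\sigma$ is the rotation $z\to\omega z$. Orbifolding
by $\hat\sigma$ returns us to $L$. We conclude that
\begin{equation}\label{equiv}
{\rm LG}(f)/\ZZ_3\ \cong\ T^2\ ,\qquad\quad {\rm LG}(f)\ \cong\ T^2/\ZZ_3\ ,
\end{equation}
with $u_i$ odd on the left of each relation and $z$ even on the right. There is no
ambiguity in the action of $g$ on twisted sectors. Two extensions differ by an element of
the quantum $\ZZ_3$, and only one of them has order two.

\subsection{The transition}\label{main}

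Start from any theory $(\nev,\nod)$ with $\nev\geq10$. Put two even directions on
$T^2/\ZZ_3$, and combine six more into noncompact complex coordinates $Z_1,Z_2,Z_3$. The
$u_i$ are now the twisted tachyons of the orbifold. We turn on
\begin{equation}\label{quench}
\TT=\mu\,e^{2\rho/3}\,\re\,(Z_1u_1+Z_2u_2+Z_3u_3)\ .
\end{equation}
The operator $Z_iu_i$ is $g$-odd and has weight $(\frac16,\frac16)$, so $y=\frac23$. By
section \ref{lift}, the profile \eqref{quench} is an exact solution.

To find its future, note that the flow in these eight directions preserves $(2,2)$
supersymmetry. By \eqref{equiv} it is a Landau--Ginzburg flow. After absorbing $\mu$ into
$Z_i$, the superpotential is
\begin{equation}\label{W}
W=f(u)-\sum_iZ_iu_i\ .
\end{equation}
Define new chiral fields
\begin{equation}\label{change}
Z_i'=Z_i-\tfrac13\,\partial_if(u)\ .
\end{equation}
This is a polynomial automorphism of $\CC^6$ with unit Jacobian. It commutes with $g$,
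because $\partial_if$ is quadratic in $u$. Euler's identity $\sum_iu_i\partial_if=3f$
gives
\begin{equation}
W=-\sum_iZ_i'u_i\ .
\end{equation}
The model therefore differs from free massive fields only in its K\"ahler potential. This
includes the strength of the cubic term relative to the mass term, which is changed by
$(u,Z)\to(\lambda u,Z/\lambda)$. By (B), the theory has a single gapped vacuum, invariant
under supersymmetry and under $g$. This holds for every value of the modulus $a$.

A unique gapped vacuum contributes at most a sign to the sum over spin structures. Such
signs only select the Ramond-sector chiralities, that is, type A or type B \cite{KPT}. The
solution thus describes the transition
\begin{equation}\label{down}
(\nev,\nod)\ \longrightarrow\ (\nev-8,\nod)\ ,\qquad\Delta c=12\ ,\qquad\nu\to\nu-8\ .
\end{equation}
No parameter has been tuned. A constant condensate of the $u_i$, for instance, only moves
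the origin of the $Z_i$.

\paragraph{Two checks}\ \\
The flow preserves an R-symmetry under which $u_i$ has charge $q=\frac13$ and $Z_i$ has
charge $q=\frac23$. Its anomaly gives $c_{\rm IR}=3\sum(1-2q)=0$. Also, a chiral field of
charge $q$ contributes $\theta_1((1-q)v)/\theta_1(qv)$ to the elliptic genus
\cite{WittenLG}. The total is
\begin{equation}
\left(\frac{\theta_1(2v/3)}{\theta_1(v/3)}\right)^3
\left(\frac{\theta_1(v/3)}{\theta_1(2v/3)}\right)^3=1\ ,
\end{equation}
as required for a single massive vacuum.

\paragraph{Relation to homogeneous condensates}\ \\
Twisted tachyons on a noncompact cone smooth out its tip and leave the dimension
unchanged \cite{APS}. Their condensation on $T^2/\ZZ_3$ was studied in
\cite{Vafa,Suyama}. In particular, \cite{Vafa} considers the superpotential \eqref{W}
with the $Z_i$ replaced by constants, and notes that the flow is massive. For generic
constants there are eight vacua, which $g$ permutes freely. The chiral GSO symmetry is
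then spontaneously broken, and the endpoint has four type 0 components.

Our new step is to take the coefficients to be spacetime coordinates. For $Z\neq0$ every
solution of $\partial_if=Z_i$ has $u\neq0$, so the $F$-term of $Z$ breaks supersymmetry.
Only the symmetric point $Z=u=0$ survives.

\subsection{A smooth initial state}\label{smooth}

The orbifold points are not essential. Consider the $D=18$ type II string on
$\RR^{1,14}\times B$, where $B=(T^2\times S^1)/\ZZ_3$ is the smooth flat manifold in
which $T^2$ turns through $2\pi/3$ around a base circle of radius $r$. We use the spin
structure for which the $\ZZ_3$ has order three on spacetime fermions.

If the winding number $w$ is divisible by three, every $g$-odd NS/NS operator contains a
left-moving fermion and is not tachyonic. Otherwise the lightest states have
\begin{equation}
h=\tilde h=\frac16+\frac{w^2r^2}{4\ap}\ .
\end{equation}
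The background is therefore tachyon-free for $r^2\geq4\ap/3$, and it approaches
$\RR^{1,17}$ at large volume.

Now take $r^2\ll\ap$ and T-dualize the circle. The operator of winding number $w$ becomes
$e^{iw\phi}$, where $\phi\sim\phi+2\pi$ parametrizes a circle of radius $\ap/r$. The
twist must equal $w$ modulo three. So the dual theory is ${\rm LG}(f)\times S^1$, divided
by $(u,\phi)\to(\omega^{-1}u,\phi+2\pi/3)$. We condense the winding tachyons
\begin{equation}
\TT=\mu\sum_ie^{y_i\rho}\,\re\big(Z_iu_ie^{iw_i\phi}\big)\ ,\qquad
w=(1,1,-2)\ ,\qquad y_i=\frac23-\frac{w_i^2r^2}{2\ap}\ .
\end{equation}
For $r^2<\ap/12$ every $y_i$ exceeds $\frac12$, and this is again an exact solution.

Fluctuations of $\phi$ are suppressed by $r^2/\ap$. At each fixed $\phi$ the remaining
fields form the gapped theory \eqref{W}, with $Z$ rotated by
${\rm diag}(e^{iw_i\phi})\in SU(3)$. Integrating them out leaves a circle of radius
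approximately $\ap/3r$. No superpotential is generated, since $\phi$ is even under $g$.

The gapped fields could still induce a sign coupling the winding of $\phi$ to the two
worldsheet spin structures. Such a sign would change the periodicity of spacetime
fermions. These couplings form the group $\ZZ_2\times\ZZ_2$, so a nontrivial one stays
nontrivial on the triple cover $\phi\sim\phi+2\pi$. On that cover, however, the family of
gapped theories is a closed loop in $SU(3)$, which can be contracted without closing the
gap. The sign is therefore absent, which is why we chose $\sum_iw_i=0$. The final state
is one copy of the supersymmetric type II string on $\RR^{1,8}\times S^1$.

\section{Raising the hierarchy number}\label{raise}

\paragraph{From six odd directions to an even torus}\ \\
The first relation in \eqref{equiv} gives a transition in the opposite direction. Suppose
$\nod\geq6$. Combine six odd directions into complex coordinates $u_i$, orbifold by
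$u_i\to\omega u_i$, and turn on
\begin{equation}
\TT=\mu\,e^{\rho}\,\re f(u)\ .
\end{equation}
A holomorphic polynomial in free fields is a superprimary of weight zero. So $y=1$, and
the solution is exact. By \eqref{equiv} it describes
\begin{equation}\label{up}
(\nev,\nod)\ \longrightarrow\ (\nev+2,\nod-6)\ ,\qquad\Delta c=6\ ,\qquad\nu\to\nu+8\ ,
\end{equation}
with the two new even directions on $T^2$. The worldsheet flow is the familiar
Landau--Ginzburg construction of a Gepner model \cite{Gepner,LLW}; a supercritical
reading of linear sigma models appears in \cite{GMU}. What matters here is that the flow
changes the hierarchy. By taking $a$ near $1$ we can make the torus as large as we like.

\paragraph{Removing a torus with one vacuum}\ \\
To reach noncompact ten-dimensional space we must remove the torus. The profile $Y\sin x$
would leave two copies of spacetime for each circle. We avoid this by pairing each circle
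with a noncompact direction.

Let $x^a\sim x^a+2\pi$, for $a=1,\dots,n$, be even coordinates on a flat torus of size
$\ell\gg\sqrt{\ap}$. Choose $n$ noncompact even coordinates $X^a$ with the same constant
metric. Then $\zeta^a=X^a+ix^a$ are holomorphic coordinates on a flat K\"ahler manifold,
and a constant $B$-field on the torus is a topological term. With $n$ complex odd
coordinates $Y_a$, take
\begin{equation}\label{cyl}
\TT=\mu\,e^{\rho}\,\re W\ ,\qquad W=\sum_aY_a\big(e^{\zeta^a}-1\big)\ .
\end{equation}
Again $W$ is holomorphic and $y=1$. The power counting of section \ref{lift} applies to
every order in $\ap/\ell^2$, since in that expansion all functions of the coordinates
have dimension zero up to logarithms.

The derivatives of $W$ are $e^{\zeta^a}-1$ and $Y_ae^{\zeta^a}$. They are all small only
near $\zeta=Y=0$, which is a nondegenerate critical point fixed by $g$. The theory is
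weakly coupled there and has a single gapped supersymmetric vacuum. This transition
removes $2n$ even and $2n$ odd directions, so it conserves $\nu$.

\section{A classification theorem}\label{classify}

We now determine which hierarchies lie above the type II vacuum. We consider transitions
with the following properties:
\begin{itemize}
\item The initial state is an oriented string with local $(1,1)$ worldsheet supersymmetry
and a linear dilaton, on $\RR^{1,9}\times N/H$. Here $N$ is a complete oriented flat
manifold, and $H$ is a finite group of isometries of odd order, possibly trivial.
\item The GSO generator $g$ fixes $\RR^{1,9}$ and acts on $N$ as an isometric involution
normalizing $H$. Near each component $F$ of its fixed locus, $\RR^{1,9}\times N$ is
modeled on the theory $(\nev,\nod)$. Thus $\dim F-{\rm codim}\,F=\nu$.
\item The tachyon depends on $\RR^{1,9}$ only through $X^+$, and the internal theory is
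gapped in the final state.
\end{itemize}
We call the initial state a \emph{parent} if the final state is exactly one copy of type
II string theory on $\RR^{1,9}$.

\paragraph{Theorem}\ \\
{\it Every hierarchy $\nu\in8\ZZ$ contains parents. More precisely:
\begin{enumerate}
\item If $\nu=8k\geq0$, every theory in the hierarchy, compactified on $(T^2/\ZZ_3)^k$,
is a parent. The decay is a single lightlike solution, exact in $\ap$.
\item If $\nu=-8k<0$, every theory in the hierarchy with $\nev\geq10+2k$ has a $\ZZ_3^k$
orbifold that is a parent. The decay consists of two solutions, the second starting from
the final state of the first.
\item Suppose $\nu\neq0$, and the tachyon is the lightlike dressing of a confining
function $W$ on $N/H$. Then the number of type II components in the final state is even,
however strongly coupled the flow may be. Such a profile can therefore lead to a single
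copy only if $\nod=\frac12(D-10)$.
\end{enumerate}}

\noindent
Parts 1 and 2 do not contradict \cite{HS}, because the flows \eqref{down} and \eqref{up}
are not semiclassical. Part 3 obtains the counting rule of \cite{HS} without assuming
weak coupling or an approximately quadratic tachyon. It assumes instead that the final
ten dimensions are spectators and that $W$ is confining.

\subsection{Existence of parents}

For part 1 we have $\nev=10+8k+\nod$. Reserve ten even directions. Apply \eqref{quench}
to each of $k$ blocks of eight even directions. Pair the remaining $\nod$ even directions
with the odd ones through $e^\rho\sum_AX^AY^A$, as in \cite{HSdim}. Every term has
$y=\frac23$ or $y=1$, so the sum is an exact solution. The blocks are decoupled, and each
has one gapped $g$-invariant vacuum. In total $\Delta c=12k+3\nod=\frac32(D-10)$, so by
\eqref{transfer} the final dilaton gradient is null.

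For part 2 write $\nev=10+2k+j$ with $j\geq0$, so that $\nod=10k+j$. First apply
\eqref{up} to $k$ blocks of six odd directions, producing a large even torus $T^{2k}$.
Then apply \eqref{cyl} with $n=2k$. This removes the torus, $2k$ noncompact even
directions and $4k$ odd ones. In the same step, pair the remaining $j$ even and $j$ odd
directions. Again there is one gapped $g$-invariant vacuum, and ten even directions are
left.

\subsection{The obstruction for confining profiles}

Let $I(N/H)$ be the Witten index of the internal theory, before the GSO projection. Each
gapped supersymmetric vacuum contributes $\pm1$ to it. A vacuum fixed by $g$ gives a type
II component of the final state. A pair of vacua exchanged by $g$ gives a type 0
component. Hence the number of type II components equals $I(N/H)$ modulo two, and we must
show that this index is even.

We first remove the orbifold group. The index is a sum over commuting pairs in $H$,
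\begin{equation}
|H|\;I(N/H)=\sum_{h_1h_2=h_2h_1}I(h_1,h_2)\ ,
\end{equation}
where $I(h_1,h_2)$ is the trace of $(-1)^Fh_2$ on the ground states twisted by $h_1$.
Each term is a sum of roots of unity, and so is an algebraic integer. Rotating the
worldsheet torus through $\pi$ gives $I(h_1,h_2)=I(h_1^{-1},h_2^{-1})$. Because $|H|$ is
odd, inversion fixes only the pair $(1,1)$, whose contribution is $I(N)$. So
$\frac12(|H|\,I(N/H)-I(N))$ is both rational and an algebraic integer, and hence is an
integer. Using (C), we obtain
\begin{equation}\label{parity}
I(N/H)\equiv I(N)\equiv\ind(\nabla W)\pmod 2\ .
\end{equation}

\paragraph{Lemma}\ \\
{\it Let $F$ be the fixed locus of $g$ in $N$, and let $E$ be its normal bundle. There is
a section of $E$, transverse to zero, whose zero set $M$ is compact and satisfies
$\ind(\nabla W)\equiv\chi(M)$ modulo two.}

\medskip
Since $W$ is odd under $g$, near $F$ it takes the form
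\begin{equation}
W=\langle Y,s(x)\rangle+O(Y^3)\ ,
\end{equation}
where $x\in F$, $Y\in E_x$, and $s$ is a section of $E$. The critical points of $W$ on
$F$ are the zeros of $s$. They form a compact set because $W$ is confining. By adding an
odd function of compact support, which does not change $\ind(\nabla W)$, we can make $s$
transverse to zero. Set $M=s^{-1}(0)$.

Along $M$ the Hessian of $W$ on $TF\oplus E$ is
\begin{equation}
\begin{pmatrix}0&(\nabla s)^T\\ \nabla s&0\end{pmatrix}\ .
\end{equation}
The map $\nabla s$ is surjective, so the kernel of this matrix is exactly $TM$. Thus $M$
is a nondegenerate critical manifold. It is isolated from the other critical points, and
each of its components contributes plus or minus its Euler number to the index.

The other critical points form a compact set on which $g$ acts freely. A further odd
perturbation, supported near that set and away from $F$, makes them nondegenerate. They
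then come in pairs exchanged by $g$, and each pair contributes $0$ or $\pm2$. This proves
the lemma.

By transversality, $M$ has dimension $\dim F-{\rm rank}\,E=\nu$. There are two cases.

\paragraph{Case 1: $\nu<0$}\ \\
Here $M$ is empty, so the index is even.

\paragraph{Case 2: $\nu>0$}\ \\
On $M$ we have
\begin{equation}
TM\oplus E\cong TF\ ,\qquad TF\oplus E\cong TN\ .
\end{equation}
Hence $w_1(TM)=w_1(TN)=0$, and $M$ is orientable. The bundles $TF$ and $E$ are the
eigenbundles of an isometry of a flat manifold along its fixed locus, so they are flat.
Their rational Pontryagin classes vanish, and therefore so do those of $M$. The
Hirzebruch signature theorem then shows that $M$ has signature zero. Since $\dim M$ is a
multiple of four, Poincar\'e duality gives
\begin{equation}
\chi(M)\equiv b_{\nu/2}(M)\equiv{\rm sign}(M)=0\pmod2\ .
\end{equation}
The index is again even. Together with \eqref{parity}, this proves part 3.

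\medskip
Part 3 explains why our constructions use twisted sectors. In \eqref{quench} the $u_i$
are twist fields. In \eqref{cyl} the operators $e^{ix^a}$ are not invariant under
$\hat\sigma$, so they involve twisted sectors of the original $\CC^3/\ZZ_3$.

\section{Connections among the hierarchies}\label{atlas}

The transitions \eqref{down} and \eqref{up} link neighboring hierarchies in both
directions, always lowering $D$. Each exchanges the standard series with the Seiberg
series. The two series differ by the sign of the NS projection in the NS/R sectors, and
level matching fixes this sign in terms of $\nu$. Some examples follow.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|l}
$(\nev,\nod)$ & $\nu$ & initial geometry & final type II background\\ \hline
$(26,0)$ & $16$ & $\RR^{1,21}\times(T^2/\ZZ_3)^2$ & $\RR^{1,9}$\\
$(18,0)$ & $8$ & $\RR^{1,15}\times T^2/\ZZ_3$ & $\RR^{1,9}$\\
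$(18,0)$ & $8$ & $\RR^{1,14}\times B$ & $\RR^{1,8}\times S^1$\\
$(10,0)$ & $0$ & $\RR^{1,7}\times T^2/\ZZ_3$ & $\RR^{1,1}$\\
$(8,6)$ & $-8$ & $\RR^{1,7}\times\CC^3_{\rm odd}/\ZZ_3$ & $\RR^{1,7}\times T^2$\\
$(12,10)$ & $-8$ & $\RR^{1,11}\times\CC^2_{\rm odd}\times\CC^3_{\rm odd}/\ZZ_3$
 & $\RR^{1,9}$, in two steps
\end{tabular}
\end{center}

The fourth line starts from the critical superstring itself, with a null dilaton gradient
$V_-<0$. Equation \eqref{transfer} gives $\hat V^2=2/\ap$, the spacelike gradient
required in two dimensions. The final state has no transverse fields and a chiral GSO
projection, so it is one of Seiberg's two-dimensional type II strings \cite{Seiberg}. The
tachyon-free type II theories thus form a single ladder,
\begin{equation}
\cdots\ \longrightarrow\ 26\ \longrightarrow\ 18\ \longrightarrow\ 10\
\longrightarrow\ 2\ ,
\end{equation}
where each step is compactification on $T^2/\ZZ_3$ followed by the condensate
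\eqref{quench}.

\section{Conclusions}

Tachyon condensation can change $\nev-\nod$ by eight in either direction, and every
hierarchy contains backgrounds that decay to the ten-dimensional type II vacuum. These
include compactifications of all the tachyon-free supercritical type II strings. The
stronger rule $\nod=\frac12(D-10)$ survives as an exact statement about confining
functions of flat internal coordinates, where it follows from the parity of the Witten
index.

Two questions remain open. First, for $\nu<0$ our route to noncompact $\RR^{1,9}$ needs
two steps and a lower bound on $\nev$, and its second step is controlled in the large
volume expansion. We do not know whether one step can suffice. Second, we have worked at
string tree level. Loop effects will matter wherever the dilaton grows large, notably in
the two-dimensional endpoint.

\end{document}
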